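\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}

\title{Polynomial-Size Uniform Threshold Secret Sharing\\ with Binary Reconstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

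\begin{document}
\maketitle

\begin{abstract}
A linear secret sharing scheme has \emph{binary reconstruction} if every authorized set recovers the secret by adding up some of its shares. It is \emph{uniform} if the shares of every unauthorized set are independent and uniformly distributed. Lattice-based cryptography motivates asking for both properties at once. Ball, \c{C}akan, and Malkin (ITC 2021) proved that a $t$-out-of-$n$ scheme with both properties needs $\Omega(n\log n)$ field elements in total when $2<t<n$, and they matched this bound in characteristic two. In every other characteristic, the known schemes for majority have exponential size. We show that polynomial size suffices. For all $t\le n$ we give a uniform scheme with binary reconstruction in which each party holds $t^4\polylog n$ elements. A single integer matrix works over every finite field, and indeed over every finite abelian group. If coefficients in $\{-1,0,1\}$ are allowed, then $t^3\polylog n$ elements per party suffice. The matrix can be sampled in polynomial time, while the small reconstruction vectors are obtained by an existence argument. The construction places the threshold at the phase transition of a random graph and uses random subset sums to make the transition exact.
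\end{abstract}

\section{Introduction}
In a $t$-out-of-$n$ secret sharing scheme~\cite{Sha79,Bla79}, a dealer distributes a secret among $n$ parties so that any $t$ of them can recover it and any $t-1$ of them learn nothing. Most applications use \emph{linear} schemes, or equivalently monotone span programs~\cite{KW93}. In such a scheme every share is a linear function of the secret and the dealer's randomness, and the secret is a linear combination of the shares of any $t$ parties.

In lattice-based cryptography, this linear combination is applied to noisy values. Its coefficients multiply the noise, so they have to be small. Some security proofs need a second property as well: the shares of an unauthorized set must satisfy no linear relation at all. A relation with small coefficients, for example, turns noisy shares into a short vector that an adversary can recognize. Requirements of these two kinds appear in the fuzzy identity-based encryption of Agrawal et al.~\cite{ABV12} and in the multi-authority attribute-based encryption of Datta, Komargodski, and Waters~\cite{DKW21}, which supports policies given by DNF formulas.

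\paragraph{Uniform schemes with binary reconstruction.}
Ball, \c{C}akan, and Malkin~\cite{BCM21} isolated the underlying combinatorial problem. A linear scheme has \emph{binary reconstruction} if all reconstruction coefficients can be taken in $\{0,1\}$. It is \emph{uniform} if, for every secret, the shares of any $t-1$ parties are jointly uniform. Its size is the total number of field elements handed out. They proved that a scheme with both properties has size $\Omega(n\log n)$ over every field when $2<t<n$. They also showed that this is tight for $t=n-1$, and for all thresholds in characteristic two. There one can write Shamir's scheme in a basis over $\mathbb{F}_2$, and all coefficients are automatically binary.

\paragraph{Schemes with one of the two properties.}
Each property is easy to obtain alone. Shamir's scheme is uniform, but its Lagrange coefficients are large. Giving each party the multiples of its share by powers of two makes reconstruction binary, but then the shares of even one party are dependent. The Benaloh--Leichter scheme~\cite{BL88}, applied to the monotone formulas of Valiant~\cite{Val84} and Boppana~\cite{Bop85}, has binary reconstruction and size $O(n^{5.3})$, and it is used in threshold homomorphic encryption~\cite{BGG18}. It is not uniform, since an OR gate copies a value to both of its inputs. The recursive schemes of~\cite{DDB94,CCK23} also control the coefficients without providing uniformity. Black-box schemes~\cite{CF02} work over every abelian group, but their coefficients are not required to be small. The sparse-graph schemes of Applebaum, Nir, and Pinkas~\cite{ANP23} and of Arzaki et al.~\cite{AESS26} have very short shares, but leave a gap between the privacy and reconstruction thresholds.

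\paragraph{Schemes with both properties.}
One can obtain both properties by sharing the secret additively and independently for each of the $\binom nt$ minimal authorized sets. For $t=\lfloor n/2\rfloor$ this has exponential size, and to our knowledge no subexponential scheme was known in any characteristic other than two. The work of~\cite{BCM21} thus leaves the following question open.
\begin{quote}
\emph{Outside characteristic two, does every threshold have a uniform linear scheme with binary reconstruction and polynomial size?}
\end{quote}

\subsection{Our Results}
We answer this question affirmatively, with one construction for all fields.

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]
For all $t\le n$, there is a uniform $t$-out-of-$n$ scheme with binary reconstruction in which each party holds $t^4\polylog n$ elements. The scheme is given by an integer matrix with entries bounded by $\poly(n)$, and it works over every finite abelian group.
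\end{theorem}

For majority, the total size is $n^5\polylog n$. This is an exponential improvement for uniform schemes, and it is even smaller than the size of the non-uniform formula-based scheme. Allowing subtraction saves a factor of $t$.

\begin{theorem}[Informal version of Theorem~\ref{thm:ternary}]
With reconstruction coefficients in $\{-1,0,1\}$, the same holds with $t^3\polylog n$ elements per party.
\end{theorem}

In both schemes, uniformity is witnessed by integer matrices with polynomially bounded entries. This gives statistically private sharing over $\Z$ in which both the shares and the reconstruction coefficients are short (Corollary~\ref{cor:integers}). We also record that no such theorem can hold for general monotone formulas, since a read-once CNF already forces uniform schemes to have exponential size (Proposition~\ref{prop:cnf}).

Our results concern the size of the scheme, which is the measure studied in~\cite{BCM21}. The matrix is sampled in polynomial time, and any $t$ parties can recover the secret in polynomial time by linear algebra with unrestricted coefficients. The binary reconstruction vectors exist and are easy to verify, but we do not give a polynomial-time algorithm for finding them. Applications to encryption would need such an algorithm, and we leave it open. We also do not claim that the exponents $3$ and $4$ are optimal.

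\subsection{Technical Overview}
Consider the linear relations among the shares and the secret. We want no relation supported on $t-1$ parties, and a relation with tiny coefficients on every set of $t$ parties. A generic integer matrix of suitable dimensions gives the right supports, but its relations have huge coefficients. We therefore begin with a matrix whose relations are short for structural reasons, and correct their supports afterwards.

\paragraph{Cycles near the phase transition.}
The relations among the rows of the incidence matrix of a graph are generated by its cycles, and cycles have coefficients $\pm1$. We give each party random edges on $N$ vertices, at a density such that $t-1$ parties hold a subcritical graph and $t$ parties hold a supercritical one. Both graphs are at distance $\Theta(1/t)$ from criticality. Every set of $t-1$ parties then has only $O(t\log n)$ independent cycles, however large $N$ is. Every set of $t$ parties has about $N/t^3$ edge-disjoint cycles, up to logarithmic factors. Taking $N=t^4\polylog n$ makes the second number larger than the first by a polylogarithmic factor.

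Amplifying a bias of $1/t$ by a random structure goes back to Valiant~\cite{Val84}, and Dubiner and Zwick~\cite{DZ92} related it to percolation. Here the relevant quantity is the dimension of the cycle space, rather than connectivity between two terminals.

\paragraph{Making the threshold exact.}
We append $R$ random integer columns to the incidence matrix and let the first of them carry the secret. (The secret is also a random functional with small coefficients in~\cite{ANP23}.) Each cycle now has a random label in $\Z^R$, and we choose $R$ between the two cycle counts above. The few cycles of an unauthorized set have linearly independent labels, so no relation survives. An authorized set has so many cycles that some of their labels sum to $(1,0,\dots,0)$, and this reconstructs the secret with coefficients in $\{-1,0,1\}$.

\paragraph{Removing the signs.}
We cannot hand out both a share and its negative, since that creates a relation for every edge. Instead we take $H$ identical copies of the graph. An edge of a cycle has the same sign in every copy, so its coefficients across the copies form a vector in $\{0,1\}^H$ or in $\{0,-1\}^H$. In the second case, adding the all-ones vector makes the coefficients binary.

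To compensate for this addition, the owner of the edge receives an extra share, which is minus the sum of all copies of a whole class of its edges. Perfect hashing~\cite{FKS84} provides a small family of classes that can separate the negative edges from the positive ones. Each class creates one unwanted relation, which the random columns must remove. The number of classes does not depend on $H$, while the number of available cycles grows linearly in $H$. Taking $H=t\polylog n$ restores the gap between the two counts.

\paragraph{Subset sums with few vectors.}
It remains to show that $R\polylog n$ random vectors in $\Z^R$ have a prescribed subset sum, with exponentially small failure probability. We use Fourier inversion, as in work on designs and on the discrepancy of random matrices~\cite{KLP17,HR19,FS20,BDM23}. The Fourier transform is a product of cosines, and it can be negative when some inner product with the frequency is large. If no vector dominates the others, then one large inner product forces the product to be small. Gribelyuk, Lin, Woodruff, Yu, and Zhou~\cite{GLWYZ24} use this argument for the fractional parts of integer linear sketches. With so few vectors, a pointwise bound is not enough for us. We divide the frequencies into convex cells and use the Pr\'ekopa--Leindler inequality to compare the integral over each cell with the integral over the central one.

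\section{Preliminaries}
We write $[n]=\{1,\dots,n\}$ and let $\mathbf{e}_i$ be the $i$-th unit vector. Graphs may have loops and parallel edges, which form cycles of lengths one and two. The dimension of the cycle space of a graph $G$ is denoted by $\nu(G)$. It equals the number of edges outside a spanning forest.

Throughout, $n\ge2$ and $L=\lceil C_0\ln n\rceil$ for a sufficiently large absolute constant $C_0$. Constants inside proofs do not depend on $C_0$, so we may assume that $L$ is large in terms of them. We also choose $C_0$ so that
\begin{equation}\label{eq:L}
(nL)^{1000}\le e^{L/100}.
\end{equation}
All size parameters below are at most $(nL)^{100}$, and we apply~\eqref{eq:L} to products of a few of them without further comment. There are at most $2n^t\le 2e^{tL/100}$ sets of $t-1$ or $t$ parties. A failure probability of $O(e^{-tL/2})$ per set therefore survives a union bound.

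\subsection{Linear Secret Sharing}
A \emph{scheme} is an integer matrix $\bM$ in which each row is owned by one of the $n$ parties. To share an element $s$ of a finite abelian group $\mathbb{G}$, the dealer chooses a uniform vector $r$ over $\mathbb{G}$ and gives each entry of $\bM\binom sr$ to the owner of its row. We write $\bM_U$ for the rows owned by a set $U$ of parties, and $\bM^\circ$ for $\bM$ without its first column.

\begin{definition}
A scheme $\bM$ with threshold $t$ has \emph{binary} (respectively, \emph{ternary}) \emph{reconstruction} if every set $S$ of $t$ parties has a vector $x$ with entries in $\{0,1\}$ (respectively, $\{-1,0,1\}$) such that $x^\top\bM_S=\mathbf{e}_1^\top$. It is \emph{uniform} if $\bM^\circ_T$ has an integer right inverse for every set $T$ of $t-1$ parties.
\end{definition}

If $\bM_T^\circ$ has an integer right inverse, then $r\mapsto\bM_T^\circ r$ is a surjective homomorphism over every $\mathbb{G}$. The shares of $T$ are then jointly uniform for every secret. So this definition implies perfect privacy, and it implies uniformity in the sense of~\cite{BCM21} over every finite field.

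\subsection{Preliminaries from Probability and Convexity}
For a positive integer $u$, let $\calB(u)$ be the law of $\mathrm{Bin}(2u,1/2)-u$. It is symmetric, has variance $u/2$, and satisfies $\E e^{2\pi i\theta X}=\cos^{2u}(\pi\theta)$. A sum of independent $\calB(u)$ and $\calB(u')$ variables has law $\calB(u+u')$. For a random vector $X\in\Z^R$ and $b\in\Z^R$, Fourier inversion gives
\[
\Pr[X=b]=\int_{[-1/2,1/2]^R}\E e^{2\pi i\ip{\theta}{X-b}}\,d\theta .
\]
Besides Chernoff bounds, we use two standard results.

\begin{theorem}[{\cite[Theorem 4.6.1]{Ver18}}]\label{thm:singular}
Consider a $q\times R$ matrix whose rows are independent, mean-zero, and isotropic, with subgaussian norm $O(1)$. For every $s\ge0$, with probability at least $1-2e^{-s^2}$, all its singular values lie within $O(\sqrt R+s)$ of $\sqrt q$.
\end{theorem}

\begin{theorem}[Pr\'ekopa--Leindler inequality; see~\cite{Gar02}]\label{thm:PL}
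Let $f_0,f_1,f_2$ be nonnegative integrable functions on $\R^R$ with $f_0(\frac{x+y}2)^2\ge f_1(x)f_2(y)$ for all $x,y$. Then $(\int f_0)^2\ge\int f_1\int f_2$.
\end{theorem}

\section{Constructing the Base Graph}\label{sec:graph}
Assume $2\le t\le n$, and set
\[
m=16tL^6,\quad N=t^3mL^3,\quad k=N/t,\quad \Lambda=tL^2,\quad w=mL^2,\quad D=mL^6 .
\]
We sample a graph $G$ on $[N]$, together with some sets of edges, as follows.
\begin{enumerate}
\item Each party independently receives a Poisson number of edges, with mean $N/(2t-1)$. Each edge is an independent uniform ordered pair in $[N]^2$. We write $G_U$ for the graph formed by the edges of a set $U$ of parties.
\item Each edge is placed in an independent uniform \emph{bucket} in $[w]$. A \emph{cell} is a pair consisting of a party and a bucket.
\item We abort if a party has more than $k$ edges. Otherwise each party numbers its edges with distinct elements of $[k]$, and we choose independent uniform functions $\pi_1,\dots,\pi_{L^2}:[k]\to[L^2]$.
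\item For each cell and each $j,c\in[L^2]$, the edges in the cell whose number is mapped to $c$ by $\pi_j$ form a \emph{class}, owned by the party of the cell. Each party owns $wL^4=D$ classes, counted with multiplicity.
\end{enumerate}
Edge directions only serve to fix signs later, and cycles may traverse an edge in either direction.

\begin{proposition}\label{prop:graph}
With probability at least $1-1/(2n)$, the sampling does not abort and the following properties hold.
\begin{enumerate}
\item[(a)] For every set $T$ of $t-1$ parties, $\nu(G_T)\le tL$.
\item[(b)] For every set $S$ of $t$ parties, $G_S$ contains $m/4$ edge-disjoint cycles whose lengths are at most $\Lambda$ and within a factor of two of each other. Moreover, for every assignment of signs to the edges of these cycles, there is a family $\calF$ of at most $m\Lambda/4$ pairwise disjoint classes owned by $S$ whose union contains every negative edge and no positive edge.
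\end{enumerate}
\end{proposition}

Let $\calG(c)$ be the random graph in which each ordered pair of vertices carries an independent Poisson number of edges with mean $c/(2N)$. With $\eps=1/(2t-1)$, we have $G_T\sim\calG(1-\eps)$ when $|T|=t-1$, and $G_S\sim\calG(1+\eps)$ when $|S|=t$.

\subsection{Bounding the Number of Cycles Below the Threshold}
The following bound uses the high-temperature expansion of the Ising model.

\begin{lemma}\label{lem:sub}
If $F\sim\calG(1-\eps)$, then $\E\,2^{\nu(F)}\le\eps^{-1/2}$.
\end{lemma}
\begin{proof}
The number of edge subsets in which all degrees are even is $2^{\nu(F)}$. Hence, for uniform $\sigma\in\{\pm1\}^N$,
\[
2^{\nu(F)}=\E_\sigma\prod_{(u,v)\in F}(1+\sigma_u\sigma_v).
\]
Fix $\sigma$, and let $\mu$ be the average of its entries. A random edge has $\E[1+\sigma_u\sigma_v]=1+\mu^2$, and the number of edges is Poisson with mean $(1-\eps)N/2$. So the product has expectation $\exp((1-\eps)N\mu^2/2)$. With $Z$ a standard Gaussian, the bound $\cosh x\le e^{x^2/2}$ gives
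\[
\E_\sigma e^{(1-\eps)N\mu^2/2}=\E_Z\E_\sigma e^{Z\mu\sqrt{(1-\eps)N}}\le\E_Z e^{(1-\eps)Z^2/2}=\eps^{-1/2}.\qedhere
\]
\end{proof}

\subsection{Packing Cycles Above the Threshold}
We first bound the dimension of the cycle space from below, by the usual exploration and sprinkling arguments (see~\cite{JLR00}).

\begin{lemma}\label{lem:super}
There is an absolute constant $c>0$ such that the following holds. If $0<\eta\le1/3$, $\eta N\ge64$, and $F\sim\calG(1+\eta)$, then $\nu(F)\ge c\eta^3N$ with probability at least $1-2Ne^{-c\eta^3N}$.
\end{lemma}
\begin{proof}
Write $F$ as the union of independent graphs $F_1\sim\calG(1+\eta/2)$ and $F_2\sim\calG(\eta/2)$, and let $s=\lfloor\eta N/32\rfloor$. Explore $F_1$ for $2s$ steps. In each step, first activate an unseen vertex if no vertex is active. Then process one active vertex, which deactivates it and activates all its unseen neighbors. At any time, the active vertices lie in one component.

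Each unseen vertex is a neighbor of the processed vertex independently with probability $p=1-e^{-(1+\eta/2)/N}\ge(1+\eta/3)/N$. We can therefore couple the process with independent variables $\xi_j\sim\mathrm{Bin}(N-4s,p)$ so that step $j$ finds at least $\xi_j$ new vertices whenever at most $4s$ have been seen. Their mean is at least $(1-\eta/8)(1+\eta/3)\ge1+\eta/6$. By a Chernoff bound, except with probability $Ne^{-\Omega(\eta^2s)}$ we have $\xi_1+\dots+\xi_j>j$ for all $s\le j\le2s$.

Assume this event. If more than $4s$ vertices are ever seen, then more than $2s$ are active at that time. Otherwise some vertex is active after each of the steps $s,\dots,2s$, so these steps process vertices of one component. In both cases $F_1$ has a component with at least $s$ vertices. The number of edges of $F_2$ inside this component is Poisson with mean at least $\eta s^2/(4N)=\Omega(\eta^3N)$, and each of them increases $\nu$ by one. Another Chernoff bound completes the proof.
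\end{proof}

Next we convert this dimension into short disjoint cycles, by a greedy packing in the style of Erd\H{o}s and P\'osa~\cite{EP65}.

\begin{lemma}\label{lem:pack}
Let $F$ be a graph on $[N]$, and let $\gamma\ge2$ be an integer. There are edge-disjoint cycles $C_1,\dots,C_q$ of length at most $\gamma L$, and edge-disjoint paths with $\gamma$ edges each, with the following property. Every subgraph $F'\subseteq F$ that misses an edge of each of these paths satisfies $\nu(F')\le qL$.
\end{lemma}
\begin{proof}
Starting from $F$, repeatedly apply the first applicable rule until no edges remain. Degrees refer to the current graph.
\begin{enumerate}
\item Delete an edge at a vertex of degree one.
\item Delete and record a path with $\gamma$ edges whose internal vertices have degree two.
\item Delete and record a cycle made of at most $L$ threads. Here a \emph{thread} is a maximal path, possibly closed, whose internal vertices have degree two.
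\end{enumerate}
Suppose that edges remain and the first two rules do not apply. Then every thread has at most $\gamma$ edges. Either some component is a cycle, or suppressing the vertices of degree two gives a graph of minimum degree at least three on the non-isolated vertices. Such a graph has a cycle of length at most $2\log_2N+2\le L$. So the third rule applies, and the recorded cycle has at most $\gamma L$ edges.

Now track the value of $\nu$ on the intersection of $F'$ with the current graph. The first rule does not change it. Neither does the second, because a cycle through one edge of the path must use all of its edges, and one of them is missing from $F'$. For the same reason, deleting a thread decreases the value by at most one. Thus each use of the third rule decreases it by at most $L$, and its final value is zero.
\end{proof}

\begin{lemma}\label{lem:cycles}
If $F\sim\calG(1+\eps)$, then except with probability $O(e^{-tL})$, the graph $F$ has $m$ edge-disjoint cycles whose lengths are at most $\Lambda$ and within a factor of two of each other.
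\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:pack} with $\gamma=tL$. Obtain $F'$ by deleting each edge of $F$ independently with probability $\eps/4$. Then $F'\sim\calG(1+\eta)$ for some $\eta\in[\eps/2,\eps]$, and $\eta^3N\ge mL^3/64$. Lemma~\ref{lem:super} gives $\Pr[\nu(F')<mL^2]\le e^{-tL}$.

Condition on a graph $F$ with at most $N$ edges for which $q<mL$. The probability that some recorded path survives in $F'$ is at most $N(1-\eps/4)^{tL}\le Ne^{-L/8}\le1/2$. So $\nu(F')<mL^2$ with conditional probability at least $1/2$. Since $F$ has more than $N$ edges with probability $e^{-\Omega(N)}$, it follows that $\Pr[q<mL]\le2e^{-tL}+e^{-\Omega(N)}$. Finally, the lengths fall into at most $L$ dyadic ranges, and if $q\ge mL$ then one range contains $m$ cycles.
\end{proof}

\subsection{Separating the Signs}
\begin{lemma}\label{lem:load}
Consider $m$ disjoint sets of at most $\Lambda$ edges each, and place every edge independently and uniformly in one of $tw$ cells. With probability at least $1-e^{-m/8}$, there are $m/4$ of the sets whose union has at most $L$ edges in each cell.
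\end{lemma}
\begin{proof}
Reveal the sets one at a time, and accept some of them. The load of a cell is the number of accepted edges in it. Let $\Phi$ be the sum of $2^{\text{load}}$ over all cells, so that initially $\Phi=tw=m\Lambda$. Adding one random edge multiplies $\Phi$ by $1+1/(tw)$ in expectation. Adding the next set would therefore give a value $\Phi'\ge\Phi$ with $\E\Phi'\le e^{1/m}\Phi\le(1+2/m)\Phi$.

Accept the set if $\Phi'\le(1+4/m)\Phi$. By Markov's inequality, this has probability at least $1/2$ given the past. By Hoeffding's bound, at least $m/4$ sets are accepted except with probability $e^{-m/8}$. At the end $\Phi\le e^4tw\le2^L$, so every load is at most $L$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:graph}]
The expected number of edges of a party is at most $2k/3$, so the sampling aborts with probability at most $ne^{-\Omega(k)}$. By Lemma~\ref{lem:sub}, property (a) fails for a given $T$ with probability at most $\sqrt{2t}\,2^{-tL}\le e^{-tL/2}$.

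A random function $[k]\to[L^2]$ is injective on a given set of size at most $L$ with probability at least $1/2$. So, except with probability $(k+1)^L2^{-L^2}\le e^{-L^2/2}$, every such set is mapped injectively by some $\pi_j$.

Fix $S$. Reveal $G_S$ without the owners and buckets of its edges, and choose cycles by Lemma~\ref{lem:cycles}. The cells of the edges are still independent and uniform among the $tw$ cells of $S$. By Lemma~\ref{lem:load}, we can keep $m/4$ cycles that together have at most $L$ edges in each cell. These two steps fail with probability $O(e^{-tL})$.

Given signs on the edges of these cycles, choose for each cell a function $\pi_j$ that is injective on the signed edges of the cell. Put into $\calF$ those classes of this cell and this function that contain a negative edge. The chosen classes are pairwise disjoint, contain no positive edge, and number at most $m\Lambda/4$. A union bound finishes the proof.
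\end{proof}

\section{Threshold Scheme with Binary Reconstruction}\label{sec:scheme}
In this section we prove the main theorem.

\begin{theorem}\label{thm:main}
For all $n\ge2$ and $1\le t\le n$, there is a uniform scheme $\bM$ with threshold $t$ and binary reconstruction in which each party owns $O(t^4\log^{20}n)$ rows. The number of columns and the entries of $\bM$ are bounded by $\poly(n)$. So are the entries of a right inverse of $\bM_T^\circ$, for every set $T$ of $t-1$ parties. A randomized $\poly(n)$-time algorithm outputs such a scheme with probability at least $1-1/n$.
\end{theorem}

\subsection{Construction and Analysis Overview}
For $t=1$ we give the secret to every party, so assume $t\ge2$. In addition to the parameters of Section~\ref{sec:graph}, set
\[
H=8tL^{11},\qquad K=2HtL+tD,\qquad R=KL,\qquad u=R(m\Lambda H)^2 .
\]
Since $2HtL^6=tDL^5=mH/8$, we have
\begin{equation}\label{eq:gap}
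mH/4\ge KL^5=RL^4 .
\end{equation}
The construction is given in Figure~\ref{fig:scheme}. For the analysis, fix an outcome of its first step that satisfies Proposition~\ref{prop:graph}. The remaining probabilities are over the labels.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.94\textwidth}
\begin{enumerate}
\item Sample $G$ and its classes as in Section~\ref{sec:graph}.
\item Let $\Gamma$ consist of $H+1$ vertex-disjoint copies of $G$, together with one loop for each class $Q$, attached to an arbitrary vertex. The copies of an edge $e$ are called $(e,a)$ for $0\le a\le H$, and they have the same owner as $e$. The loop of $Q$ is also called $Q$, and it has the same owner as the class.
\item Independently sample the following vectors in $\Z^R$, each with independent coordinates: a vector $z(f)$ with $\calB(1)$ coordinates for each edge $f$ of $\Gamma$, and a vector $g(e,a)$ with $\calB(u)$ coordinates for each edge $e$ of $G$ and $a\in[H]$.
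\item Set $g(e,0)=-\big\lfloor\frac12\sum_{a=1}^Hg(e,a)\big\rfloor$, rounding each coordinate, and set $g(Q)=0$. The \emph{label} of an edge $f$ of $\Gamma$ is $h(f)=g(f)+z(f)$.
\item For each edge $f$ of $\Gamma$, directed from $v$ to $v'$, form the row
\[
\bA_f=\big(h(f),\ \mathbf{e}_{v'}-\mathbf{e}_v\big)\in\Z^R\times\Z^{V(\Gamma)} .
\]
\item Output the matrix $\bM$ with rows
\[
\bM_{(e,a)}=\bA_{(e,a)},\qquad \bM_Q=\bA_Q-\sum_{e\in Q}\sum_{a=0}^H\bA_{(e,a)} .
\]
\end{enumerate}
\end{minipage}}
\caption{Construction of the scheme. The first coordinate of the labels is the secret column.}
\label{fig:scheme}
\end{figure}

The vectors $z(f)$ provide uniformity, and the much larger vectors $g(e,a)$ provide reconstruction. Copy $0$ is always used during reconstruction. Its purpose is to move the required subset sum close to the mean, where the next lemma applies. We prove the lemma in Section~\ref{sec:sums}.

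\begin{lemma}\label{lem:sums}
Let $L$ exceed a sufficiently large absolute constant. Let $R,J$ be positive integers and $\tau\ge1$, with $J\ge RL^4$ and $J\tau\le e^{L/100}$. Let $v_1,\dots,v_J\in\Z^R$ be independent, where $v_j$ has independent $\calB(u_j)$ coordinates and $\tau^2\le u_j\le2\tau^2$. Then, with probability at least $1-5e^{-R}$, every $b\in\Z^R$ with
\[
\Big\|b-\frac12\sum_{j=1}^Jv_j\Big\|_2\le\tau
\]
equals $\sum_jy_jv_j$ for some $y\in\{0,1\}^J$.
\end{lemma}

\subsection{Uniformity}
\begin{lemma}\label{lem:inverse}
Let $1\le K'\le K$. Let $\bW$ be a $K'\times(R-1)$ matrix obtained by adding independent $\calB(1)$ variables to the entries of a fixed integer matrix. Suppose that its entries are always at most $B$ in absolute value, where $B\ge1$ and $10KBR\le e^{L/100}$. Then, except with probability $e^{-R/16}$, the matrix $\bW$ has a right inverse with entries in $\{-1,0,1\}$.
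\end{lemma}
\begin{proof}
Let $w_1,\dots,w_{R-1}$ be the columns of $\bW$, and put $\psi(\theta)=\prod_j\cos^2(\pi\ip{\theta}{w_j})\ge0$. If $x$ has independent $\calB(1)$ coordinates, then for every $i\in[K']$,
\begin{equation}\label{eq:inverse}
\Pr_x[\bW x=\mathbf{e}_i]=\int_{[-1/2,1/2]^{K'}}\psi(\theta)\cos(2\pi\theta_i)\,d\theta .
\end{equation}
Let $\Theta$ be the part of the domain where $\|\theta\|_\infty>1/6$. For $\theta\in\Theta$,
\[
\E\cos^2(\pi\ip{\theta}{w_j})\le\frac12+\frac12\big|\E e^{2\pi i\ip{\theta}{w_j}}\big|\le\frac12+\frac12\cos^2(\pi/6)=\frac78 .
\]
So $\E\int_\Theta\psi\le(7/8)^{R-1}\le e^{-R/8}$. By Markov's inequality, $\int_\Theta\psi\le e^{-R/16}$ except with probability $e^{-R/16}$.

Outside $\Theta$ we have $\cos(2\pi\theta_i)\ge1/2$. On the cube $\|\theta\|_\infty\le1/(10KBR)$ we have $\psi\ge1/2$, and this cube has volume at least $e^{-KL/100}=e^{-R/100}$. Hence~\eqref{eq:inverse} is at least $\frac14e^{-R/100}-e^{-R/16}>0$ for every $i$. The resulting solutions $x$ are the columns of a right inverse.
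\end{proof}

\begin{lemma}[Uniformity]\label{lem:uniform}
Fix a set $T$ of $t-1$ parties. Except with probability $e^{-R/16}$, the matrix $\bM_T^\circ$ has an integer right inverse with entries bounded by $\poly(n)$.
\end{lemma}
\begin{proof}
Let $\Gamma_T$ be the part of $\Gamma$ owned by $T$. By Proposition~\ref{prop:graph}(a),
\[
K':=\nu(\Gamma_T)\le(H+1)tL+(t-1)D\le K .
\]
Fix a spanning forest of $\Gamma_T$. Each of the $K'$ other edges closes a fundamental cycle, which we traverse in the direction of that edge. Write $h^\circ$ for a label without its first coordinate. Let $\bW$ have one row per fundamental cycle, equal to the signed sum of $h^\circ$ along the cycle. Its entries are at most $B=N(Hu+2)$ in absolute value.

Condition on all vectors $g(f)$, and on the vectors $z(f)$ of the forest edges. Each edge outside the forest lies on exactly one fundamental cycle, so $\bW$ has the form required by Lemma~\ref{lem:inverse}. Assume that it has a right inverse $\mathbf{X}$ with entries in $\{-1,0,1\}$.

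Let $b$ be a unit vector indexed by the edges of $\Gamma_T$, and let $\widehat b\in\{-1,0,1\}^{K'}$ list its signed sums along the fundamental cycles. Put $r=\mathbf{X}\widehat b$, or $r=0$ if $K'=0$. The edge function $f\mapsto b_f-\ip{h^\circ(f)}{r}$ sums to zero along every fundamental cycle. Summing it along the forest gives integers $\varphi(v)$ such that
\[
b_f=\ip{h^\circ(f)}{r}+\varphi(v')-\varphi(v)
\]
for every edge $f$ from $v$ to $v'$. In other words, $\bA_T^\circ\binom r\varphi=b$. Both $r$ and $\varphi$ are bounded by $\poly(n)$, so $\bA_T^\circ$ has a right inverse of the required kind.

Finally, a class contains only edges of its owner. The last step of Figure~\ref{fig:scheme} therefore gives $\bA_T=\mathbf{U}\bM_T$ for a unimodular matrix $\mathbf{U}$ with entries in $\{0,1\}$. Multiplying a right inverse of $\bA_T^\circ$ on the right by $\mathbf{U}$ gives a right inverse of $\bM_T^\circ$.
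\end{proof}

\subsection{Reconstruction}
\begin{lemma}[Reconstruction]\label{lem:recon}
Fix a set $S$ of $t$ parties. Except with probability $5e^{-R}$, some subset of the rows of $\bM_S$ sums to $\mathbf{e}_1^\top$.
\end{lemma}
\begin{proof}
Take the cycles $C_1,\dots,C_{m/4}$ of Proposition~\ref{prop:graph}(b), and choose a direction around each. For an edge $e$ on these cycles, let $\sigma_e=1$ if it is traversed forwards and $\sigma_e=-1$ otherwise. Let $\calF$ be the family of classes for these signs. Put
\[
v_{j,a}=\sum_{e\in C_j}\sigma_e\,h(e,a),\qquad\text{so that}\qquad\sum_{e\in C_j}\sigma_e\,\bA_{(e,a)}=(v_{j,a},0).
\]
The cycles are edge-disjoint, so the $mH/4$ vectors $v_{j,a}$ with $a\ge1$ are independent. The coordinates of $v_{j,a}$ are independent with law $\calB((u+1)|C_j|)$. By~\eqref{eq:gap}, these vectors satisfy the hypotheses of Lemma~\ref{lem:sums} with $\tau^2=(u+1)\min_j|C_j|$. Assume that its conclusion holds, and consider the target
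\[
b=\mathbf{e}_1-\sum_jv_{j,0}-\sum_{Q\in\calF}z(Q).
\]
By the choice of $g(e,0)$, every coordinate of $h(e,0)+\frac12\sum_{a\ge1}h(e,a)$ has absolute value at most $\frac12+1+\frac H2\le H+1$. The cycles have at most $m\Lambda/4$ edges in total, and $|\calF|\le m\Lambda/4$. Therefore
\[
\Big\|b-\frac12\sum_j\sum_{a\ge1}v_{j,a}\Big\|_2\le\sqrt R\,\Big(1+\frac{m\Lambda}4(H+2)\Big)\le\sqrt R\,m\Lambda H=\sqrt u\le\tau .
\]
The conclusion of Lemma~\ref{lem:sums} holds for all such targets at once, so it does not matter that $b$ depends on the labels. We obtain bits $y_{j,a}$ with $b=\sum_j\sum_{a\ge1}y_{j,a}v_{j,a}$. Setting $y_{j,0}=1$ gives
\begin{equation}\label{eq:relation}
\sum_j\sum_{a=0}^Hy_{j,a}\sum_{e\in C_j}\sigma_e\,\bA_{(e,a)}+\sum_{Q\in\calF}\bA_Q=\mathbf{e}_1^\top .
\end{equation}

Now substitute $\bA_{(e,a)}=\bM_{(e,a)}$ and $\bA_Q=\bM_Q+\sum_{e\in Q}\sum_a\bM_{(e,a)}$. The row $\bM_Q$ has coefficient $1$ if $Q\in\calF$, and $0$ otherwise. Since the classes in $\calF$ are disjoint, the coefficient of $\bM_{(e,a)}$ is
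\[
\begin{cases}
y_{j,a}&\text{if $e\in C_j$ and $\sigma_e=1$,}\\
1-y_{j,a}&\text{if $e\in C_j$ and $\sigma_e=-1$,}\\
1&\text{if $e$ lies on no $C_j$ and belongs to a class in $\calF$,}\\
0&\text{otherwise.}
\end{cases}
\]
All coefficients are binary, and only rows owned by $S$ occur.
\end{proof}

\subsection{Proof of the Main Theorem}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:graph} fails with probability at most $1/(2n)$. Given its conclusion, Lemmas~\ref{lem:uniform} and~\ref{lem:recon} hold for all $T$ and $S$ except with probability $n^t(e^{-R/16}+5e^{-R})\le1/(2n)$, because $R\ge tL^2$. Each party owns at most
\[
(H+1)k+D=O(t^4L^{20})
\]
rows. There are $R+(H+1)N$ columns. All parameters, including $u$, are bounded by $\poly(n)$. Hence so are the entries of $\bM$, and the sampling takes polynomial time. The Poisson variables only need to be sampled up to the cutoff $k$ and to accuracy $2^{-n-L}$, which the slack in the failure probabilities absorbs.
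\end{proof}

\section{Subset Sums of Random Integer Vectors}\label{sec:sums}
In this section we prove Lemma~\ref{lem:sums} and use its notation. Put
\[
\mathbb{T}=[-1/2,1/2]^R,\qquad\rho=\frac1{\tau L^{5/4}},\qquad\mathbb{B}=\{\theta:\|\theta\|_2\le\rho\},\qquad F(\theta)=\prod_{j=1}^J\big|\cos(\pi\ip{\theta}{v_j})\big| .
\]
Note that $\mathbb{B}\subseteq\mathbb{T}$. We will repeatedly use the bound $\cos x\le e^{-x^2/2}$ for $|x|\le\pi/2$.

\subsection{Bounding the Fourier Transform}
\begin{lemma}\label{lem:far}
Except with probability $e^{-R}$, we have $\int_{\mathbb{T}\setminus\mathbb{B}}F\le e^{-RL}$.
\end{lemma}
\begin{proof}
For $\theta\in\mathbb{T}\setminus\mathbb{B}$,
\[
\E\cos(2\pi\ip{\theta}{v_j})=\prod_{i=1}^R\cos^{2u_j}(\pi\theta_i)\le e^{-\pi^2\tau^2\rho^2}\le1-L^{-5/2}.
\]
By Cauchy--Schwarz, $\E|\cos(\pi\ip{\theta}{v_j})|\le(1-L^{-5/2}/2)^{1/2}$. Independence gives
\[
\E F(\theta)\le e^{-JL^{-5/2}/4}\le e^{-RL^{3/2}/4}.
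\]
Integrate over $\theta$ and apply Markov's inequality.
\end{proof}

For $\theta\in\R^R$, let $I(\theta)=\{j:|\ip{\theta}{v_j}|\ge1/2\}$.

\begin{lemma}\label{lem:heavy}
Except with probability $4e^{-R}$, we have
\begin{align}
\sum_j\ip{\theta}{v_j}^2&=\Theta(\tau^2J)\,\|\theta\|_2^2&&\text{for all }\theta\in\R^R,\label{eq:energy}\\
F(\theta)&\le e^{-L|I(\theta)|}&&\text{for all }\theta\in\mathbb{B}.\label{eq:decay}
\end{align}
\end{lemma}
\begin{proof}
The vectors $v_j/\sqrt{u_j/2}$ are isotropic. Their coordinates are independent normalized sums of random signs, so they have subgaussian norm $O(1)$. Theorem~\ref{thm:singular} with $q=J$ and $s=\sqrt R$ gives~\eqref{eq:energy} except with probability $2e^{-R}$.

Next let $q=\lceil JL^{-9/4}\rceil\ge R$. There are at most $e^{qL/100}$ sets $I\subseteq[J]$ of size $q$. Apply Theorem~\ref{thm:singular} to each of them with $s^2=qL$. Except with probability $2e^{-R}$, every $\theta$ and every $I$ with $|I|\le q$ satisfy
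\begin{equation}\label{eq:small}
\sum_{j\in I}\ip{\theta}{v_j}^2\le O(\tau^2qL)\,\|\theta\|_2^2=O(\tau^2JL^{-5/4})\,\|\theta\|_2^2 .
\end{equation}

Let $\theta\in\mathbb{B}$. By~\eqref{eq:energy}, $|I(\theta)|\le O(\tau^2J\rho^2)=O(JL^{-5/2})\le q$. Comparing~\eqref{eq:energy} with~\eqref{eq:small} gives
\[
\sum_{j\notin I(\theta)}\ip{\theta}{v_j}^2\ge\Omega(L^{5/4})\sum_{j\in I(\theta)}\ip{\theta}{v_j}^2\ge L\,|I(\theta)| .
\]
Each factor of $F(\theta)$ with $j\notin I(\theta)$ is at most $e^{-\ip{\theta}{v_j}^2}$, and the other factors are at most one. This proves~\eqref{eq:decay}.
\end{proof}

\subsection{Comparing the Cells}
For $\kappa\in\Z^J$, define
\[
P_\kappa=\big\{\theta\in\mathbb{B}:|\ip{\theta}{v_j}-\kappa_j|\le1/2\text{ for all }j\big\},\qquad Z_\kappa=\int_{P_\kappa}F .
\]
These sets are convex, cover $\mathbb{B}$, and satisfy $P_{-\kappa}=-P_\kappa$. Since $F$ is even, $Z_{-\kappa}=Z_\kappa$.

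\begin{lemma}\label{lem:cells}
If~\eqref{eq:energy} and~\eqref{eq:decay} hold, then $\sum_{\kappa\ne0}Z_\kappa\le Z_0/4$ and $Z_0\ge e^{-RL/50}$.
\end{lemma}
\begin{proof}
Fix $\kappa$, and let $q=|\supp\kappa|$. Every $\theta\in P_\kappa$ has $\supp\kappa\subseteq I(\theta)$, so $F\le e^{-Lq}$ on $P_\kappa$. For $\alpha,\alpha'\in[-\pi/2,\pi/2]$,
\[
0\le\cos\alpha\cos\alpha'=\cos^2\frac{\alpha-\alpha'}2-\sin^2\frac{\alpha+\alpha'}2\le\cos^2\frac{\alpha-\alpha'}2\,\cos^2\frac{\alpha+\alpha'}2 .
\]
Let $\theta,\theta'\in P_\kappa$. Then $(\theta+\theta')/2\in P_\kappa$ and $(\theta-\theta')/2\in P_0$. Apply the inequality with $\alpha=\pi(\ip{\theta}{v_j}-\kappa_j)$ and $\alpha'=\pi(\ip{\theta'}{v_j}-\kappa_j)$, and multiply over $j$. This gives
\[
F(\theta)F(-\theta')\le F\Big(\frac{\theta-\theta'}2\Big)^2F\Big(\frac{\theta+\theta'}2\Big)^2\le e^{-2Lq}F\Big(\frac{\theta-\theta'}2\Big)^2 .
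\]
Theorem~\ref{thm:PL}, applied to $f_1=F\mathbf{1}_{P_\kappa}$, $f_2=F\mathbf{1}_{P_{-\kappa}}$, and $f_0=e^{-Lq}F\mathbf{1}_{P_0}$, now yields
\[
Z_\kappa\le e^{-Lq}Z_0 .
\]
If $P_\kappa$ is nonempty, then~\eqref{eq:energy} implies $\|\kappa\|_\infty\le J$. At most $(2J^2)^q\le e^{Lq/2}$ such vectors have support of size $q$. Hence $\sum_{\kappa\ne0}Z_\kappa\le Z_0\sum_{q\ge1}e^{-Lq/2}\le Z_0/4$.

For the second claim, let $\delta=1/(\tau J^2)\ge e^{-L/50}$. The cube $\|\theta\|_\infty\le\delta$ lies in $\mathbb{B}$. On this cube, \eqref{eq:energy} gives $\sum_j\ip{\theta}{v_j}^2=O(R/J^3)\le1/100$. So the cube lies in $P_0$, and $F\ge1/2$ on it. Thus $Z_0\ge\frac12(2\delta)^R\ge e^{-RL/50}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sums}]
Assume the conclusions of Lemmas~\ref{lem:far} and~\ref{lem:heavy}, which fail with total probability at most $5e^{-R}$. Let $\mu=\frac12\sum_jv_j$, and let $b\in\Z^R$ satisfy $\|b-\mu\|_2\le\tau$. For uniform $y\in\{0,1\}^J$, Fourier inversion gives
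\[
\Pr_y\Big[\sum_jy_jv_j=b\Big]=\int_{\mathbb{T}}\cos(2\pi\ip{\theta}{b-\mu})\prod_j\cos(\pi\ip{\theta}{v_j})\,d\theta .
\]
On $P_0$ the product equals $F(\theta)$. The first factor is at least $1/2$ there, because $|\ip{\theta}{b-\mu}|\le\rho\tau\le1/6$. Elsewhere the integrand is at least $-F(\theta)$. By Lemma~\ref{lem:cells}, the probability is at least
\[
\frac{Z_0}2-\frac{Z_0}4-e^{-RL}\ge\frac14e^{-RL/50}-e^{-RL}>0.\qedhere
\]
\end{proof}

\section{Threshold Scheme with Ternary Reconstruction}
If subtraction is allowed, the classes and all but two copies of the graph can be dropped.

\begin{theorem}\label{thm:ternary}
Theorem~\ref{thm:main} holds with ternary reconstruction in place of binary reconstruction, and with $O(t^3\log^9n)$ rows per party.
\end{theorem}
\begin{proof}
Run the construction of Figure~\ref{fig:scheme} with $H=1$ and without the loops for the classes, so that $\bM=\bA$. Set $K=2tL$, and define $R$ and $u$ by the same formulas as before. Then $mH/4=4tL^6\ge RL^4$, so~\eqref{eq:gap} still holds.

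For a set $T$ of $t-1$ parties we have $\nu(\Gamma_T)\le2tL=K$, and the proof of Lemma~\ref{lem:uniform} is unchanged. The proof of Lemma~\ref{lem:recon} with $\calF=\emptyset$ gives the relation~\eqref{eq:relation}. Its coefficients lie in $\{-1,0,1\}$ because the cycles are edge-disjoint. The union bound is the same, since $R=2tL^2$. Each party owns at most $2k=O(t^3L^9)$ rows.
\end{proof}

The bound on the right inverses lets us run this scheme over the integers with short shares.

\begin{corollary}\label{cor:integers}
For all positive integers $\beta,\lambda$, a secret in $\{0,\dots,2^\beta-1\}$ can be shared linearly over $\Z$ so that each party holds $O(t^3\log^9n)$ integers of $\beta+\lambda+O(\log n)$ bits. Any $t$ parties obtain the secret as a combination of their shares with coefficients in $\{-1,0,1\}$. The views of any $t-1$ parties under two different secrets are within total variation distance $2^{-\lambda}$.
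\end{corollary}
\begin{proof}
Use the matrix of Theorem~\ref{thm:ternary}, and choose the coordinates of $r$ independently and uniformly in $[\Delta]$. For a set $T$ of $t-1$ parties, apply the right inverse of $\bM_T^\circ$ to the first column of $\bM_T$. This gives an integer vector $\xi$ with $\|\xi\|_1\le\poly(n)$ such that
\[
\bM_T\binom sr=\bM_T\binom{s'}{r+(s-s')\xi}\qquad\text{for all }s,s',r .
\]
The laws of $r$ and $r+(s-s')\xi$ are within distance $2^\beta\|\xi\|_1/\Delta$. It suffices to take $\Delta=2^{\beta+\lambda}\poly(n)$.
\end{proof}

\section{Lower Bound for General Monotone Formulas}
Without uniformity, every monotone formula has a scheme of linear size with binary reconstruction~\cite{BL88}. The following elementary observation, which may be folklore, shows that this fails for uniform schemes. Here a linear scheme over a field is uniform for an access structure if the rows of $\bM_U^\circ$ are linearly independent for every unauthorized set $U$.

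\begin{proposition}\label{prop:cnf}
Over any field, a uniform linear scheme for the access structure $\bigwedge_{i=1}^{q}(a_i\vee b_i)$ on $2q$ parties has at least $2^q$ rows, whatever its reconstruction coefficients are.
\end{proposition}
\begin{proof}
Let $V_U$ be the space of vectors $x$ that are supported on the rows of $U$ and satisfy $x^\top\bM^\circ=0$. Then $V_U=0$ if $U$ is unauthorized, and $V_U\ne0$ if $U$ is authorized. We claim that $\dim V_U\ge2^j$ whenever $U$ meets every pair $\{a_i,b_i\}$ and contains exactly $j$ whole pairs. This is clear for $j=0$. If $U$ contains the pair $\{a_i,b_i\}$, then $V_{U\setminus\{a_i\}}$ and $V_{U\setminus\{b_i\}}$ have dimension at least $2^{j-1}$ by induction. Their intersection is $V_{U\setminus\{a_i,b_i\}}=0$, so $\dim V_U\ge2^j$. Taking $U$ to be the set of all parties proves the proposition.
\end{proof}

\end{document}
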